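\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\QQ}{\mathcal{Q}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Interior points of the range of L\'evy processes on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for the closed range of a real L\'evy process of unbounded variation to contain an interval, under a weak scaling condition on its symmetrized potential kernel $H$. The range contains an interval if and only if the local time is continuous or, for some $m$,
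\[
\int_{(0,1)}H^m\,d\nu\wedge\int_{(-1,0)}H^m\,d\nu<\infty,
\]
where $\nu$ is the L\'evy measure. For processes without Gaussian part such that $\nu(\{|z|\ge x\})=O(1/x)$ no regularity assumption is needed, and the criterion is expressed by $\nu$ alone.
\end{abstract}
\maketitle

\section{Introduction}
This paper deals with the question whether the closed range
\[
\RR_t=\overline{\{X_s\colon 0\le s\le t\}}
\]
of a real L\'evy process contains an interval or is nowhere dense. The case which has remained open is that of processes of unbounded variation whose characteristic exponent satisfies
\begin{equation}\label{eq:kesten}
\int_0^\infty\Re\frac{1}{1+\psi(\xi)}\,d\xi<\infty .
\end{equation}
Such processes hit points, and their range has positive Lebesgue measure. It contains an interval if the local time is continuous, but discontinuity of the local time does not decide the matter. For instance, all asymmetric Cauchy processes have discontinuous local times, and both types of range occur among them. Our main tool is the symmetrized potential kernel, which we normalize as
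\[
H(x)=\P(T_x>\zeta)+\P(T_{-x}>\zeta)=\mathrm{const}\int_0^\infty(1-\cos x\xi)\Re\frac1{1+\psi(\xi)}\,d\xi .
\]
Here $T_x$ is the hitting time of $x$ and $\zeta$ is an independent exponential time of mean one. Grzywny, Le\.zaj and Mi\'sta \cite{GLM} showed that a kernel of this kind controls Green functions of a non-symmetric process from both sides, and deduced the Harnack inequality without any smoothness of the L\'evy measure. They assume lower scaling of index greater than one, which forces the local time to be continuous. We carry their idea over to the processes with discontinuous local time.

The results are as follows. We use the scaling condition: there is $c_0\in(0,1]$ such that
\begin{equation}\label{eq:S}
c_0H(y)\le H(x),\qquad 0<x\le1,\quad 0<y\le \sqrt x\wedge xe^{c_0/H(x)} .
\end{equation}
It holds, for example, when $H$ is almost increasing and $H(x^2)\approx H(x)$. Under \eqref{eq:S} we prove in Theorem \ref{thm:main} that the range contains an interval if and only if
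\begin{equation}\label{eq:BH}
\int_0^{1/2}\frac{\sqrt{H(x)}}{x\sqrt{\log(1/x)}}\,dx<\infty
\end{equation}
or
\begin{equation}\label{eq:T}
\int_{(0,1)}H^m\,d\nu\wedge\int_{(-1,0)}H^m\,d\nu<\infty\quad\text{for some }m\in\mathbb N .
\end{equation}
The first alternative is the Barlow--Hawkes condition for continuity of the local time. The second one says that there are few jumps in one of the two directions.

Next, we show that \eqref{eq:S} is automatic when the jump activity does not exceed that of the Cauchy process. This solves the problem for all processes of unbounded variation without Gaussian part such that $\nu(\{|z|\ge x\})=O(1/x)$. Their range contains an interval if and only if, for some $m$, the function
\[
x\mapsto\Big(1+\int_{|x|\le|z|<1}|z|\,\nu(dz)\Big)^{-m}
\]
is $\nu$-integrable on $(0,1)$ or on $(-1,0)$ (Theorem \ref{thm:explicit}). As an illustration, add an independent subordinator to the Cauchy process with no positive jumps. The range contains an interval if the tail of the L\'evy measure of the subordinator is bounded near $0$ by a power of $\log(1/x)$, and it is nowhere dense otherwise. We do not obtain a criterion for processes with discontinuous local time which violate \eqref{eq:S}, and for them the problem stays open.

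The study of the question goes back to Kesten \cite{Kes76}, who exhibited processes close to the Cauchy process whose range is nowhere dense and has positive measure. Barlow \cite{Bar81} proved a zero-one law for this property. Pruitt and Taylor \cite{PT85} showed that asymmetric Cauchy processes with jumps of both signs have nowhere dense range. Continuity of the local time was characterized by Barlow and Hawkes \cite{BH85} and Barlow \cite{Bar88}. The case of bounded variation was settled by Mountford and Port \cite{MP91}: there the range is nowhere dense unless the drift is non-zero and $\nu$ is finite on the side to which the drift points. Condition \eqref{eq:T} is a counterpart of this finiteness, and we have not found it in the literature. As for the methods, Lemma \ref{lem:green} is a version without scaling of \cite[Proposition 2.3 and Lemma 5.1]{GLM}, which in turn extend the symmetric theory of \cite{GR17}. The accumulation of small deviations of the local time over many scales in Proposition \ref{prop:few} is in the spirit of the necessity proof in \cite{Bar88}.

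Section \ref{sec:prelim} fixes the setting. In Section \ref{sec:miss} we translate \eqref{eq:T} into a bound on the probability of missing a nearby point, and in Section \ref{sec:cover} we show that this bound makes the process cover an interval. Section \ref{sec:green} contains estimates of Green functions and their consequences for bridges. They are used in Section \ref{sec:gaps} to find, in any interval, a place which the path visits in a bounded number of sojourns, and then to remove these sojourns one at a time. The criterion and its explicit form are derived in Section \ref{sec:criterion}.

\section{Preliminaries}\label{sec:prelim}
\noindent{\bf Notation}. The letters $c,C$ stand for positive constants whose values may change, while $c_0,\dots,c_4$ are fixed. We write $f\approx g$ if $cf\le g\le Cf$. The cardinality of a finite set $A$ is $|A|$.

Let $X$ be a real L\'evy process with $\E e^{i\xi X_t}=e^{-t\psi(\xi)}$, where
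\[
\psi(\xi)=\sigma^2\xi^2-i\gamma\xi+\int_\R\big(1-e^{i\xi z}+i\xi z\mathbf 1_{|z|<1}\big)\,\nu(dz).
\]
Put $T_x=\inf\{t\ge0\colon X_t=x\}$. The Markov property is always applied to $X$ killed at $\zeta$. Suppose that $X$ has unbounded variation. We recall the results of Kesten and Bretagnolle \cite{Kes69,Bre71}, see also \cite[Section II.5]{Ber96}. If \eqref{eq:kesten} fails, then the range has zero Lebesgue measure. If \eqref{eq:kesten} holds, then $0$ is regular for itself, the $1$-potential measure has a bounded continuous density $u$, and
\[
p(x):=\P(T_x<\zeta)=u(x)/u(0).
\]
With $K=1-p$ we then have
\begin{equation}\label{eq:H}
H(x)=K(x)+K(-x)=\frac{2}{\pi u(0)}\int_0^\infty(1-\cos x\xi)\Re\frac1{1+\psi(\xi)}\,d\xi .
\end{equation}
\emph{Until Subsection \ref{subsec:class} we assume that $X$ has unbounded variation and satisfies \eqref{eq:kesten} and \eqref{eq:S}.}

The strong Markov property gives $p(x+y)\ge p(x)p(y)$. Hence $p>0$, and $K$ and $H$ are subadditive. They are continuous and vanish only at $0$. The same property yields
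\begin{equation}\label{eq:race}
\P^v(T_x>T_y\wedge\zeta)\le\frac{K(x-v)}{K(x-y)},\qquad x\ne y,
\end{equation}
because on this event the point $x$ is missed with conditional probability at least $K(x-y)$. We shall also use the elementary implication
\begin{equation}\label{eq:rev}
0\le Y\le1,\quad \E Y\ge q\qquad\Longrightarrow\qquad\P(Y\ge q/2)\ge q/2 .
\end{equation}

Let $\theta=c_0^2/1000$. For large integers $j$ we define
\[
b_j=\theta^j,\qquad s_j=\min\{x>0\colon H(x)=b_j\},\qquad r_j=\sqrt{s_j}\wedge s_je^{c_0/b_j},\qquad n_j=r_j/s_j .
\]
\begin{lemma}\label{lem:scales}
The following statements hold.
\begin{itemize}
\item[(i)] $H\le b_j$ on $[0,s_j]$, $H\le b_j/c_0$ on $[0,r_j]$, and $H\ge c_0b_j$ on $[s_j,1]$.
\item[(ii)] $r_{j+1}<s_j$ and $n_{j+1}\ge n_j^2$. In particular, $s_{j-1}/s_j\ge n_j\ge\exp(c2^j)$.
\item[(iii)] For every $m$ we have $xH(x)^{-m}\to0$ as $x\to0^+$, and $zH(z)^{-m}\le CxH(x)^{-m}$ for $0<z\le x\le1$.
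\item[(iv)] If \eqref{eq:BH} fails, then $\sum_j\sqrt{b_j\log n_j}=\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) follows from the definitions and \eqref{eq:S}. It shows that $H<b_j$ on $[0,r_{j+1}]$, so $r_{j+1}<s_j$. If $r_{j+1}=\sqrt{s_{j+1}}$, then $n_{j+1}=1/r_{j+1}>1/s_j\ge n_j^2$. Otherwise $n_{j+1}=e^{c_0/b_{j+1}}\ge n_j^2$. This is (ii). Part (iii) holds because $H\approx b_j$ on $[s_{j+1},s_j]$ and $s_j/s_{j+1}\to\infty$. Finally, the part of the integral \eqref{eq:BH} over $[s_j,s_{j-1}]$ is at most $2\sqrt{b_{j-1}\log(1/s_j)}$, and $b_j\log n_j=\frac12b_j\log(1/s_j)\wedge c_0$. This gives (iv).
\end{proof}

\section{Probability of missing a point}\label{sec:miss}
One of the two summands of $H$ may be much smaller than the other. To measure the smaller one, put
\[
K_\pm^*(x)=\max_{0\le z\le x}K(\pm z),\qquad \omega(x)=K_+^*(x)\wedge K_-^*(x),\qquad x>0.
\]
The function $\omega$ is non-decreasing, $\omega(2x)\le2\omega(x)$, and $\omega\le H/c_0$ on $(0,1]$.

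\begin{lemma}\label{lem:mono}
There is $c_1\in(0,1]$ such that $K(y)\ge c_1\omega(|y|)$ for $0<|y|\le1/2$.
\end{lemma}
\begin{proof}
Let $a=K(y)$ and $d=40/c_0$. Since $\omega\le H/c_0$, we may assume that $2(d+1)a<c_0H(y)/2$. It suffices to prove that $\omega(|y|/2)\le da$. Suppose the contrary, and let $z_\pm\in(0,|y|/2]$ be the smallest numbers with $K(\pm z_\pm)=da$. By reflection we may assume that $z_-\le z_+$.

There is $z\in[z_-,z_+]$ with $K(z)\wedge K(-z)\ge20a$. Indeed, if $K(-z_+)\ge K(z_+)$, we take $z=z_+$. Otherwise, since $K(z_-)\le K(-z_-)$, continuity gives $z$ with $K(z)=K(-z)=H(z)/2\ge c_0H(z_-)/2\ge20a$.

For $v\in[0,z]$ consider
\[
f(v)=\P(T_y<T_v\wedge\zeta)=\frac{p(y)-p(v)p(y-v)}{1-p(y-v)p(v-y)} .
\]
This function is continuous and $f(0)=0$. If $f(v)=1/2$, then \eqref{eq:race} gives $K(v-y)\le2K(v)\le2da$ and $K(y-v)\le2a$. This is impossible, because $H(y-v)\ge c_0H(y/2)\ge c_0H(y)/2$. Thus $f(z)<1/2$.

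A path which misses $y+z$ either misses $y$, or hits $z$, or hits $y$ and not $z$. Therefore
\[
K(y+z)\le K(y)+K(y)+f(z)K(z)\le2a+K(z)/2 .
\]
On the other hand, by \eqref{eq:race},
\[
K(y+z)\ge\P(T_y<T_{y+z}\wedge\zeta)K(z)\ge\Big(1-\frac a{K(-z)}\Big)K(z)\ge\frac{19}{20}K(z).
\]
Hence $K(z)\le5a$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:tails}
Condition \eqref{eq:T} holds if and only if $\omega(x)=O(xH(x)^{-m})$, $x\to0^+$, for some $m$. In that case one of the functions $K_+^*$, $K_-^*$ satisfies the same bound.
\end{proposition}
\begin{proof}
Suppose that $\int_{(0,1)}H^m\,d\nu<\infty$, the other case being symmetric. By \eqref{eq:S} and Lemma \ref{lem:scales}(iii), for $0<x\le1$,
\[
q:=1+\nu([x,\infty))\le CH(x)^{-m},\qquad\int_{(0,x)}z\,\nu(dz)\le CxH(x)^{-m}.
\]
So the positive jumps of $X$ are summable. Removing them we get a spectrally negative process $Y\le X$ of unbounded variation. Its first passage time $\tau$ above $x$ satisfies $\E e^{-q\tau}=e^{-x\Phi(q)}$ with a concave function $\Phi\ge0$, see \cite[Theorem VII.1]{Ber96}. Let $\zeta'$ be the minimum of $\zeta$ and the time of the first jump of $X$ in $[x,\infty)$. It is exponential with rate $q$ and independent of $Y$, so $\P(\tau\ge\zeta')\le xq\Phi(1)$. If $\tau<\zeta'$, then before time $\zeta$ the process $X$ either hits $x$ or passes over it by a jump smaller than $x$. By the compensation formula, the latter has probability at most $u(0)\int_{(0,x)}z\,\nu(dz)$. Thus $K(x)\le CxH(x)^{-m}$. By Lemma \ref{lem:scales}(iii) the same is true for $K_+^*$, and hence for $\omega$.

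Conversely, let $\omega(x)=O(xH(x)^{-m})$. Then $\omega=o(H)$, and on some interval $(0,\delta]$ we have $\omega<H/2\le K_+^*\vee K_-^*$. By continuity one of the functions $K_\pm^*$ equals $\omega$ on all of $(0,\delta]$, say $K_+^*$. It follows that $K(-w)\ge H(w)/2$ for $0<w\le\delta$.

For small $x>0$ let $N$ be the number of jumps before $T_x\wedge\zeta$ which start in $(0,x/2)$ and have size in $[2x,\delta]$. After such a jump the point $x$ is missed with probability at least $c_0H(x)/2$. Hence
\[
\P^y(N\ge1)\le\frac{2\omega(x)}{c_0H(x)}\le\frac12,\qquad y\in[0,x/2],
\]
and the strong Markov property gives $\E N\le C\omega(x)/H(x)$. The Green function of the process killed at $T_x\wedge\zeta$ satisfies, for $0<y<x/2$,
\[
u(y)-p(x)u(y-x)\ge u(0)\big(K(y-x)-K(y)\big)\ge cH(x).
\]
So $\E N\ge cxH(x)\nu([2x,\delta])$ by the compensation formula. We conclude that $\nu([x,\delta])\le CH(x)^{-m-2}$. Summation over the intervals $(s_{j+1},s_j]$ yields $\int_{(0,1)}H^{m+3}\,d\nu<\infty$.
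\end{proof}

The next lemma provides the scales at which gaps will be created.
\begin{lemma}\label{lem:gapscale}
Suppose that \eqref{eq:T} fails, and let $M\in\mathbb N$. There are arbitrarily small $s>0$ such that, for some $k$,
\begin{equation}\label{eq:gapscale}
b_k\le H(s)^3,\qquad \omega(r_k)\le c_1\omega(s)/2,\qquad\omega(s)\ge sb_k^{-M}.
\end{equation}
\end{lemma}
\begin{proof}
Call $x$ admissible if $\omega(x)\ge xH(x)^{-4M}$. By Proposition \ref{prop:tails} there are arbitrarily small admissible points. Take such an $x$, and let $k$ be the least integer with $b_k\le H(x)^3$. Then $b_k\ge H(x)^4$, so the first and the third inequality in \eqref{eq:gapscale} hold with $s=x$.

Suppose that the second one fails, and put $x'=r_k$. We have $c_0b_k\le H(x')\le b_k/c_0\le H(x)^2$. Moreover, $x\ge s_{k-2}$ and $x'<s_{k-1}$. By Lemma \ref{lem:scales}(ii),
\[
\frac{\omega(x')}{x'}\ge\frac{c_1x}{2x'}\ge\frac{c_1}2n_{k-1}\ge H(x')^{-4M}.
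\]
So $x'<x$ is admissible, and we may repeat the step. If this never stops, we get points $x_n$ with
\[
(c_1/2)^n\omega(x)\le\omega(x_n)\le H(x_n)/c_0\le H(x)^{2^n}/c_0,
\]
which is impossible for large $n$.
\end{proof}

\section{Covering of intervals}\label{sec:cover}
Under \eqref{eq:T} the path seldom skips a level when it moves in one of the directions. We show that the few skips do not meet the levels which are crossed only a few times.

\begin{theorem}\label{thm:cover}
If \eqref{eq:T} holds, then $\RR_\zeta$ contains an interval almost surely.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:tails} and reflection we may assume that $K(x)\le CxH(x)^{-m}$ and $K(-x)\ge H(x)/2$ for small $x>0$. Let $\delta_k$ be the largest power of $2$ not exceeding $s_k$. Then $H(\delta_k)\approx b_k$. By subadditivity and \eqref{eq:S}, for small $x$,
\begin{equation}\label{eq:updown}
K(x)\le Cxb_k^{-m},\qquad K(-x)\ge cb_k,\qquad x\in\{\delta_k,2\delta_k,\dots\}.
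\end{equation}
Fix $M=2m+5$ and a large $k_0$. Constants below do not depend on $k_0$. For $k\ge k_0$ let $\QQ_k$ be the family of dyadic subintervals of $[0,\delta_{k_0}]$ of length $\delta_k$.

Let $Q=[x,y]\in\QQ_k$. The first \emph{trip} of $Q$ starts at the first visit to $x$ and ends at the next visit to $y$. The second trip starts at the following visit to $x$, and so on. We consider only trips which start before $\zeta$, and we denote by $N(Q)$ the number of those which end before $\zeta$. For $l>k$, a trip is \emph{$l$-clean} if it ends before $\zeta$ and contains successive visits to $x,x+\delta_l,x+2\delta_l,\dots,y$. We apply \eqref{eq:race} and \eqref{eq:updown} to each of these $\delta_k/\delta_l$ steps. Given the past at the start of a trip, we obtain
\begin{equation}\label{eq:clean}
\P(\text{the trip is not $l$-clean})\le C\delta_kb_l^{-m-1}.
\end{equation}
If $Q$ has $M$ trips which are $l$-clean, then $N(Q')\ge M$ for all dyadic $Q'\subset Q$ of length at least $\delta_l$.

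Let $\Omega_k$ be the event that $N(Q)\ge M$ for all $Q\in\QQ_{k_0}\cup\dots\cup\QQ_k$. The first $M$ trips of $[0,\delta_{k_0}]$ give
\begin{equation}\label{eq:base}
\P(\Omega_{2k_0}^c)\le M\big(H(\delta_{k_0})+C\delta_{k_0}b_{2k_0}^{-m-1}\big).
\end{equation}
Now let $k\ge2k_0$ and $j=\lfloor k/2\rfloor$. Take $Q=[x,y]\in\QQ_k$, and let $Q^*=[x^*,y^*]\in\QQ_j$ contain $Q$. Call a trip of $Q$ \emph{dirty} if it is not $(k+1)$-clean, and put $\alpha=\delta_kb_k^{-m-1}$. We estimate the probability of the event $E_Q$ that $\Omega_k$ holds and $Q$ has fewer than $M$ trips which are $(k+1)$-clean.

By \eqref{eq:clean} we always have $\P(E_Q)\le C\alpha$. We use this bound when $y^*-y<\delta_{j+1}$. The proportion of such $Q$ in $\QQ_k$ is $\delta_{j+1}/\delta_j\le2/n_{j+1}$.

Assume next that $y^*-y\ge\delta_{j+1}$, so that $K(x-y^*)\wedge K(y-y^*)\ge cb_j$. Call a trip of $Q^*$ \emph{poor} if it does not contain $M+1$ successive passages from $x$ to $y$ before $\zeta$. We apply \eqref{eq:race} to the passage from $x^*$ to $x$ and to the $2M+1$ subsequent passages between $x$ and $y$. This shows that, given the past, a trip is poor with probability at most
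\[
C(\delta_jb_k^{-m}+b_k)/b_j\le Cb_k^{1/2}.
\]
On $E_Q$ there are two possibilities. Either two of the first $M+1$ trips of $Q$ are dirty, which has probability at most $C\alpha^2$, or $N(Q)=M$. In the latter case the $i$-th trip of $Q$ is dirty for some $i\le M$, and the first $M$ trips of $Q^*$ are completed and poor.

Fix $i$. Let $\eta$ be the starting time of the $i$-th trip of $Q$. Let $D$ be the event that this trip is dirty or visits $y^*$. Its conditional probability at time $\eta$ is at most $C\alpha$, by \eqref{eq:clean} and \eqref{eq:race}. Moreover, $D$ is decided by the time of the first visit to $y^*$ after $\eta$. The ends of the first $M$ trips of $Q^*$ are stopping times at which $X=y^*$, and they cut the time axis into $M+1$ blocks. The event that $\eta$ lies in a given block and $D$ occurs is therefore decided at the end of that block. At least $M-1$ other blocks contain a poor trip. Conditioning successively at the beginnings of the blocks, and summing over $i$ and over the block containing $\eta$, we get
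\[
\P(E_Q)\le C\alpha^2+C\alpha b_k^{(M-1)/2}.
\]
Since $|\QQ_k|\le1/\delta_k$, it follows that
\[
\P(\Omega_k\setminus\Omega_{k+1})\le C\big(b_k^{-m-1}/n_{j+1}+\delta_kb_k^{-2m-2}+b_k\big).
\]
By Lemma \ref{lem:scales}(ii) this is summable in $k$, and the right-hand side of \eqref{eq:base} tends to $0$ as $k_0\to\infty$. So, with probability tending to one, all dyadic points of $[0,\delta_{k_0}]$ are visited before $\zeta$.
\end{proof}

\section{Green functions and bridges}\label{sec:green}
Let $V\subset\R$ be finite. Let $Z$ be the sequence of points of $V$ visited by $X$ before $\zeta$, with consecutive repetitions suppressed. It is a Markov chain with finite lifetime, and we denote its transition matrix by $\Pi$. Let $L(y)$ be the number of visits of $Z$ to $y$ multiplied by a constant $w_y$, which we choose so that $\E^yL(y)=1$.

For $A\subset V$ let $G_A(x,y)$ be the expected part of $L(y)$ collected by $Z$, started at $x$, before it leaves $A$. Let $p_A(x,y)$ be the probability that it hits $y$ before leaving $A$. Thus
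\[
G_A(x,y)=p_A(x,y)G_A(y,y)\le G_V(x,y)=p(y-x)\le1 .
\]
The matrix $G_A^{-1}$ is the $A\times A$ block of $G_V^{-1}=\operatorname{diag}(w)^{-1}(I-\Pi)$. Replacing $X$ by the dual process $-X$ transposes $G_V$, and hence it transposes every $G_A$. We refer to this as duality.

\begin{lemma}\label{lem:green}
Let $A\subsetneq V$, $x,y\in A$ and $b=\min_{z\in V\setminus A}H(z-x)$. Then
\[
b/4\le G_A(x,x)\le b,
\]
and both $G_A(x,y)$ and $G_A(y,x)$ lie between $G_A(x,x)-H(y-x)$ and $G_A(x,x)$.
\end{lemma}
\begin{proof}
For $z\ne x$ we have $G_{V\setminus\{z\}}(x,x)=1-p(z-x)p(x-z)\le H(z-x)$. This gives $G_A(x,x)\le b$. For $y\ne x$ it also gives
\[
G_A(y,x)\le G_A(x,x)=G_{A\setminus\{y\}}(x,x)+p_A(x,y)G_A(y,x)\le H(y-x)+G_A(y,x).
\]
The bounds for $G_A(x,y)$ follow by duality.

Write $V\setminus A=F_1\cup F_2$, where $K(x-z)\ge b/2$ for $z\in F_1$ and $K(z-x)\ge b/2$ for $z\in F_2$. The strong Markov property at the hitting time of $F_1$ yields
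\[
1=G_V(x,x)\le G_{V\setminus F_1}(x,x)+1-b/2 .
\]
So $G_{V\setminus F_1}(x,x)\ge b/2$, and by duality $G_{V\setminus F_2}(x,x)\ge b/2$. The quantity $w_x/G_{V\setminus F}(x,x)$ is the probability that $Z$ hits $F$ or dies before returning to $x$, so it is subadditive in $F$. Hence $1/G_A(x,x)\le4/b$.
\end{proof}

A \emph{sojourn} in $A$ is a maximal run of consecutive terms of $Z$ lying in $A$. The number of sojourns in $A$ is denoted by $S(A)$. A partition of $V$ into cells splits $Z$ into sojourns in the cells. The \emph{skeleton} of the partition is the $\sigma$-field generated by the sequence of the first and last points of these sojourns.

The probability of a path is a product over its steps. Therefore, \emph{given the skeleton, the sojourns are independent}. A sojourn in $A$ from $z$ to $v$ has the law $\P^A_{z,v}$ of a \emph{bridge}, which gives each path in $A$ from $z$ to $v$ a probability proportional to the product of the entries of $\Pi$ along it. Equivalently, it is Doob's transform by $h=G_A(\cdot,v)$ of the chain killed on leaving $A$.

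\begin{lemma}\label{lem:single}
Let $B\subset A'\subset A$, and suppose that $G_{A'}\ge qG_A$ on $B\times B$. Conditionally on a bridge in $A$ hitting $B$, the probability that exactly one of its sojourns in $A'$ meets $B$ is at least $q$.
\end{lemma}
\begin{proof}
Given the points $x$ and $y$ of the first and the last visit to $B$, the path between these visits has law $\P^A_{x,y}$. It stays in $A'$ with probability $G_{A'}(x,y)/G_A(x,y)$.
\end{proof}

The following lemma is the source of gaps. A bridge which is very likely to hit many separated sets must hit them in a fixed order, and then the small chances of failure add up.

\begin{lemma}\label{lem:order}
Let $B_1,\dots,B_N\subset A$ be disjoint and non-empty, and let $a,\beta\in(0,1)$. Put $\pi_{ij}=\max_{x\in B_i}\P^x(Z\text{ hits }B_j)$. Assume that
\begin{itemize}
\item[(a)] $\pi_{ij}\le1-a$ and $\pi_{ij}\pi_{ji}\le1-\beta$ for $i\ne j$;
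\item[(b)] $p_A\ge1-\beta/5$ on $B_i\times B_i$ for every $i$;
\item[(c)] $(1-a)^{N-1}\le G_A(z,v)/2$.
\end{itemize}
Then under $\P^A_{z,v}$ the bridge misses one of the sets $B_i$ with probability at least $\beta/10$.
\end{lemma}
\begin{proof}
Let $h=G_A(\cdot,v)$ and $h_i=\min_{B_i}h$. Since $h(x)\ge p_A(x,y)h(y)$, assumption (b) gives $h\le(1+\beta/4)h_i$ on $B_i$. If $h_i=0$, then $B_i$ is missed surely, so we assume that all $h_i$ are positive.

For $i\ne j$, one of the numbers $\pi_{ij}h_j/h_i$ and $\pi_{ji}h_i/h_j$ is at most $1-\beta/2$. Orient each pair, writing $j\prec i$ only if $\pi_{ij}h_j/h_i\le1-\beta/2$. If $j\prec i$, then the bridge started in $B_i$ hits $B_j$ with probability at most $(1-\beta/2)(1+\beta/4)\le1-\beta/4$.

Let $E$ be the event that some set is missed. Let $F$ be the event that the bridge visits some $B_i$ while some $B_j$ with $j\prec i$ is still unvisited. The strong Markov property gives $\P^A_{z,v}(E)\ge\beta\,\P^A_{z,v}(F)/4$. Outside $E\cup F$ all the sets are hit, and the order of the first visits agrees with $\prec$. There is at most one such order. As $h\le1$, the probability that the bridge visits the sets in a prescribed order is at most $(1-a)^{N-1}/h(z)\le1/2$. Thus $(1+4/\beta)\P^A_{z,v}(E)\ge1/2$.
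\end{proof}

\section{Gaps in the range}\label{sec:gaps}
We now construct finite sets which $X$ is unlikely to cover. A \emph{scheme} is a finite sequence of generations of intervals, starting from one interval of length at most $1/2$. A new generation with \emph{spacing} $s$ and \emph{length} $r\le s$ is obtained by replacing each current interval $[x,x+r']$ with its children
\[
[x+2is,\,x+2is+r],\qquad0\le i<\lfloor r'/(2s)\rfloor .
\]
There will always be at least $100$ children. We let $V$ be the set of the left endpoints of the last generation. The intersections of $V$ with the intervals are called \emph{cells}, so each generation defines a partition of $V$ and a skeleton. If $A$ is a cell with spacing $s$ and $x\in A$, then $V\setminus A$ is at distance at least $s$ from $x$, and it contains $x+2s$ or $x-2s$. By Lemma \ref{lem:green},
\begin{equation}\label{eq:cell}
c_0H(s)/4\le G_A(x,x)\le2H(s).
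\end{equation}
The parameters of our schemes are deterministic, and all estimates hold uniformly over all \emph{continuations} of a scheme by further generations.

The \emph{standard generation} $j$ has spacing $s_j$ and length $r_{j+1}$, and it always follows intervals of length $r_j$. Each of these has $\lfloor n_j/2\rfloor$ children. We denote the skeleton of this generation by $\FF_j$. If $A$ is one of its cells, then $H(x-y)\le c_0b_j/1000$ for $x,y\in A$. By Lemma \ref{lem:green}, any two values of $G_A$ on $A\times A$ differ by at most twice this amount. So, with $g=\max G_A$,
\begin{equation}\label{eq:flat}
0.99g\le G_A\le g\ \text{ on }A\times A,\qquad c_0b_j/4\le g\le2b_j .
\end{equation}
For $A\subset V$ put
\[
\Lambda_j(A)=\frac1{|A|}\sum_{y\in A}\E\big[L(y)\,\big|\,\FF_j\big].
\]

\begin{lemma}\label{lem:fluct}
Let $A$ be a cell of the standard generation $j$. Then
\begin{equation}\label{eq:count}
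c_0b_jS(A)/5\le\Lambda_j(A)\le3b_jS(A).
\end{equation}
Suppose that the next generation is the standard generation $j+1$. If $q\ge1$ is an integer and $\ell\ge6qb_j$, then on the event $\{\Lambda_j(A)\le\ell\}$,
\[
\P\Big(\Lambda_{j+1}(A)\le\ell-c_2\sqrt{qb_j\ell}\;\Big|\;\FF_j\Big)\ge c_3^q .
\]
The constants $c_2,c_3\in(0,1/4]$ depend only on $c_0$.
\end{lemma}
\begin{proof}
We condition on $\FF_j$. Then $\Lambda_{j+1}(A)$ has mean $\Lambda_j(A)$, and it is a sum of $S(A)$ independent variables, one for each sojourn. Let $\xi$ be the variable corresponding to a sojourn from $z$ to $v$. Write $G=G_A$. Under $\P^A_{z,v}$, for $y\ne y'$,
\begin{align*}
\E L(y)&=\frac{G(z,y)G(y,v)}{G(z,v)},\\
\E L(y)L(y')&=\frac{G(z,y)G(y,y')G(y',v)+G(z,y')G(y',y)G(y,v)}{G(z,v)} .
\end{align*}
By \eqref{eq:flat} we get $0.98g\le\E\xi\le1.02g$, which proves \eqref{eq:count}. At least $99\%$ of the pairs $(y,y')$ lie in different children of $A$. For them $L(y)$ and $L(y')$ are independent given the finer skeleton. Hence $\E\xi^2\ge1.9g^2$ and $\operatorname{Var}\xi\ge0.8g^2$. Given that it is positive, $L(y)$ is a multiple of a geometric variable and has mean $G(y,y)$. So $\E\xi^4\le24g^4$ by Jensen's inequality.

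Let $W$ be a centred sum of $n$ of these variables. Then $\E W^2\ge0.8ng^2$ and $\E W^4\le Cn^2g^4$. H\"older's inequality gives $\E W^-=\E|W|/2\ge cg\sqrt n$. By the Paley--Zygmund inequality, $\P(W\le-c_3g\sqrt n)\ge c_3$ with an absolute constant $c_3$.

If $\Lambda_j(A)\ge\ell/2$, then $S(A)\ge\ell/(6b_j)\ge q$. We split the sojourns into $q$ groups of size at least $S(A)/(2q)$ and apply the last bound to each group. With probability at least $c_3^q$ we get
\[
\Lambda_{j+1}(A)\le\ell-c_3g\sqrt{qS(A)/2}\le\ell-c_2\sqrt{qb_j\ell}.
\]
If $\Lambda_j(A)<\ell/2$, then by Markov's inequality $\Lambda_{j+1}(A)\le3\ell/4$ with probability at least $1/3$, which is enough.
\end{proof}

Let $\BB(j,m)$ be the event that at least $n_j^{1/2}$ cells $A$ of the standard generation $j$ satisfy $S(A)\le m$. Put $c_4=c_0^2\theta^2/10$.

\begin{proposition}\label{prop:few}
Suppose that \eqref{eq:BH} fails. Let $I$ be an open interval and $\varepsilon>0$. There are a scheme in $I$ ending with a standard generation $j$, where $j$ may be taken arbitrarily large, and an integer $m$ with $c_4^m\ge n_j^{-1/4}$, such that for every continuation
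\[
\P(\BB(j,m))\ge1-2\varepsilon .
\]
\end{proposition}
\begin{proof}
Let $\eta_j=n_j^{-1/4}$ and $q_j=\lfloor\kappa\log n_j\rfloor$, where $\kappa>0$ is so small that $c_3^{q_j}\ge\eta_j$ and $c_4^{30q_j/c_0}\ge\eta_j$. Take a large $j_0$. We start from a subinterval of $I$ of length $r_{j_0}$ and add the standard generations $j_0,j_0+1,\dots$. Define $\ell_{j_0}=1/\varepsilon$ and
\[
\ell_j'=(1+\eta_j)\ell_j,\qquad\ell_{j+1}=\ell_j'-c_2\sqrt{q_jb_j\ell_j'},
\]
and stop at the first $j$ with $\ell_j'<6q_jb_j$. Such an index exists. Indeed, the numbers $\ell_j$ are positive and bounded, $\sum\eta_j<\infty$,
\[
\sqrt{\ell_{j+1}}\le(1+\eta_j)\sqrt{\ell_j}-\frac{c_2}2\sqrt{q_jb_j},
\]
and $\sum\sqrt{q_jb_j}=\infty$ by Lemma \ref{lem:scales}(iv).

Let $E_j$ be the event that $\Lambda_j(A)\le\ell_j$ for some cell $A$ of the generation preceding $j$. Since $\E L(y)\le1$, we have $\P(E_{j_0})\ge1-\varepsilon$. The value $\Lambda_j(A)$ is the average of $\Lambda_j$ over the children of $A$. So on $E_j$ there are at least $\lfloor n_j/2\rfloor\eta_j/2\ge n_j^{1/2}$ cells $A'$ of generation $j$ with $\Lambda_j(A')\le\ell_j'$. Given $\FF_j$, the variables $\Lambda_{j+1}(A')$ are independent. Before the stopping index, Lemma \ref{lem:fluct} therefore gives
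\[
\P(E_j\setminus E_{j+1})\le\exp(-n_j^{1/4}).
\]
The sum of these bounds is less than $\varepsilon$ if $j_0$ is large. At the stopping index, \eqref{eq:count} shows that $E_j\subset\BB(j,m)$ with $m=\lfloor30q_j/c_0\rfloor$.
\end{proof}

\begin{proposition}\label{prop:remove}
Suppose that \eqref{eq:T} fails. Consider a scheme ending with a standard generation $j$, where $j$ is large, and let $m\ge1$ satisfy $c_4^m\ge n_j^{-1/4}$. For arbitrarily large $k$ the scheme can be extended to one ending with the standard generation $k$, so that for every continuation
\[
\P\big(\BB(j,m)\setminus\BB(k,m-1)\big)\le9n_j^{-1/4}.
\]
\end{proposition}
\begin{proof}
Take $s$ and $k$ from Lemma \ref{lem:gapscale} with $M=13m+14$, and put
\[
b=b_k,\qquad\rho=b^{3m+3}.
\]
The given scheme and $m$ are fixed, and all claims below are made for sufficiently small $s$. Note that $s\le b^M$, so $s/\rho\to0$.

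Define $l$ by $s_{j+l+1}<\rho\le s_{j+l}$. By Lemma \ref{lem:scales}(ii) we have $l=O(\log k)$. Put $\rho_i=s_{j+i}$ for $0\le i<l$ and $\rho_l=\rho$. We call the standard generation $j$ \emph{level} $0$, and we add:
\begin{itemize}
\item levels $i=1,\dots,l$, with spacing and length $\rho_i$;
\item a generation with spacing $s$ and length $r_k$, whose cells we call \emph{targets};
\item the standard generation $k$.
\end{itemize}
Let $\GG_i$ be the skeleton of level $i$, and let $N_i$ be the total number of its cells. For $x,y$ in the same target interval,
\begin{equation}\label{eq:diam}
H(x-y)\le d:=b/c_0\le H(s)^3/c_0 .
\end{equation}
Let $B$ be a target, and let $A\supset B$ be a cell with spacing $s'\ge s$, possibly $A=B$. By \eqref{eq:cell}, \eqref{eq:diam} and Lemma \ref{lem:green},
\begin{equation}\label{eq:ontarget}
c_0H(s')/5\le G_A\le2H(s')\quad\text{on }B\times B .
\end{equation}

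\emph{Step 1. Many cells of level $l$ have few relevant sojourns.}
For a target $B$ let $\phi_i(B)$ be the conditional probability, given $\GG_i$, that at most $m$ sojourns of level $i$ meet $B$. For a cell $A$ of level $i$ let $\bar\phi(A)$ be the average of $\phi_i(B)$ over the targets $B\subset A$. Let $W_i$ be the sum of $\bar\phi(A)$ over the cells of level $i$. On $\BB(j,m)$ we have $W_0\ge n_j^{1/2}$.

Put $q=c_4^m$. Since $H(\rho_{i+1})\ge c_0\theta^2H(\rho_i)$, the bounds \eqref{eq:ontarget} allow us to use Lemma \ref{lem:single} with the constant $c_4$ for each sojourn of level $i$ which meets $B$. Hence $\E[\phi_{i+1}(B)\,|\,\GG_i]\ge q\phi_i(B)$. Given $\GG_i$, the variable $W_{i+1}N_i/N_{i+1}$ is thus a sum of independent $[0,1]$-valued terms, one for each cell of level $i$, with mean at least $qW_i$. Chebyshev's inequality yields
\[
\P\Big(\frac{W_{i+1}}{N_{i+1}}<\frac q2\cdot\frac{W_i}{N_i}\;\Big|\;\GG_i\Big)\le\frac4{qW_i}.
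\]
As $N_{i+1}/N_i\ge\lfloor n_j/2\rfloor\ge4/q$, the numbers $W_i$ at least double as long as none of these exceptional events occurs. Therefore on $\BB(j,m)$, apart from an event of probability at most $8/(qn_j^{1/2})\le8n_j^{-1/4}$,
\[
W_l/N_l\ge(q/2)^l/N_0\ge8b .
\]
In the last inequality we used $l=O(\log k)$. Likewise $N_l\ge3^{-l}r_{j+1}/\rho\ge b/\rho$. Call a cell $A$ of level $l$ \emph{good} if $\bar\phi(A)\ge4b$. When $W_l\ge8bN_l$, there are at least $4bN_l\ge b^2/\rho$ good cells.

\emph{Step 2. The skeleton of level $l$ is not degenerate.}
Let $\Sigma$ be the total number of sojourns of level $l$. We claim that with probability at least $1-C\rho$,
\begin{equation}\label{eq:regular}
\Sigma\le\rho^{-3},\quad\text{and}\quad G_A(z,v)\ge\rho^5\ \text{ for each sojourn of level $l$},
\end{equation}
where $A$ is the cell of the sojourn and $z,v$ are its first and last points.

Let $\tau_0=0$ and $\tau_{i+1}=\inf\{t>\tau_i\colon|X_t-X_{\tau_i}|\ge\rho/2\}$. During $[\tau_i,\tau_{i+1})$ the process visits at most one cell of level $l$. Pruitt's maximal inequality \cite{Pru81} gives $\P(\tau_1\le t)\le Ct\rho^{-2}$. So $\E\Sigma\le1/\P(\zeta<\tau_1)\le C\rho^{-2}$, and the first part of the claim follows by Markov's inequality.

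Let $w_ve(v)$ be the probability that from $v$ the chain leaves its cell of level $l$, or dies, in one step. Then $\E\Sigma=\sum_{v\in V}p(v)e(v)$. Since $p$ is bounded below on the initial interval, $\sum_ve(v)\le C\rho^{-2}$. A sojourn in $A$ starting at $z$ ends at $v$ with probability $G_A(z,v)e(v)$. So the expected number of sojourns with $G_A(z,v)<\rho^5$ is at most $\rho^5\,\E\Sigma\sum_ve(v)\le C\rho$.

\emph{Step 3. One sojourn is removed.}
Condition on $\GG_l$, assume \eqref{eq:regular}, and fix a good cell $A$. We show that
\begin{equation}\label{eq:onegap}
\P\big(S(B)\le m-1\text{ for some target }B\subset A\,\big|\,\GG_l\big)\ge b^{m+2}/2 .
\end{equation}
Number the sojourns in $A$ by $1,\dots,n$, and add an empty sojourn with number $0$. There are at least $\rho/(3s)$ targets in $A$, and a proportion at least $2b$ of them satisfy $\phi_l(B)\ge2b$. For such $B$ let $i(B)$ be the least $i\ge0$ for which the sojourns $i+1,\dots,n$ all miss $B$ with probability at least $b$. By the pigeonhole principle there are an index $i$ and a family $\DD$ of at least $b\rho^4/(3s)$ of these targets with $i(B)=i$.

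Let $B\in\DD$. With probability at least $b$, at most $m-1$ of the sojourns preceding the $i$-th one meet $B$. This is trivial for $i=0$. For $i\ge1$ it follows from $\phi_l(B)\ge2b$, because the sojourns $i,\dots,n$ all miss $B$ with probability less than $b$. By \eqref{eq:ontarget} we have $G_B\ge b\ge bG_A$ on $B\times B$. Lemma \ref{lem:single} with $A'=B$ now shows that, with probability at least $b^m$, the sojourns preceding the $i$-th one contain at most $m-1$ sojourns in $B$ altogether. Let $\DD'$ be the family of $B\in\DD$ for which this happens. By \eqref{eq:rev}, with probability at least $b^m/2$,
\begin{equation}\label{eq:manytargets}
|\DD'|\ge b^{m+1}\rho^4/(6s).
\end{equation}

Assume \eqref{eq:manytargets}. The $i$-th sojourn is independent of $\DD'$. We check that for $i\ge1$ Lemma \ref{lem:order} applies to it and to $\DD'$, with
\[
a=c_1\omega(s)/2,\qquad\beta=c_0H(s)/4 .
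\]
For each target $B$, one of the endpoints $y_B$ of its interval satisfies $K(y_B-x')\le\omega(r_k)$ for all $x'\in B$. Hence
\begin{equation}\label{eq:hitcell}
\P^x(Z\text{ hits }B)\le1-K(y_B-x)+\omega(r_k).
\end{equation}
If $x$ lies in another target, then $|y_B-x|\ge s$. So the right-hand side is at most $1-a$, by Lemma \ref{lem:mono} and \eqref{eq:gapscale}. Moreover, two distinct targets can be labelled $B,B'$ so that $K(y_B-y_{B'})\ge c_0H(s)/2$. For $x\in B'$, subadditivity and \eqref{eq:diam} bound the right-hand side of \eqref{eq:hitcell} by $1-c_0H(s)/2+2d\le1-\beta$. This proves (a).

By Lemma \ref{lem:green}, for $x,y$ in one target,
\[
p_A(x,y)\ge1-d/G_A(y,y)\ge1-CH(s)^2\ge1-\beta/5,
\]
which is (b). Finally, \eqref{eq:gapscale}, \eqref{eq:manytargets} and the choice of $M$ give
\[
a|\DD'|\ge\frac{c_1}{12}\,b^{m+1}\rho^4\,b^{-M}=\frac{c_1}{12b}.
\]
So $(1-a)^{|\DD'|-1}\le\rho^5/2$, and (c) follows from \eqref{eq:regular}.

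Thus the $i$-th sojourn misses some $B\in\DD'$ with probability at least $\beta/10\ge b$. For $i=0$ this is trivial. Choose the leftmost such $B$. The later sojourns are independent of this choice, and they all miss $B$ with probability at least $b$. Multiplying the three bounds we obtain \eqref{eq:onegap}.

\emph{Step 4. Conclusion.}
Condition on the skeleton of the targets, and let $S(B)\le m-1$. For a child $B''$ of $B$, \eqref{eq:flat} gives $G_{B''}\ge b^2\ge b^2G_B$ on $B''\times B''$. By Lemma \ref{lem:single}, $S(B'')\le m-1$ with probability at least $b^{2m-2}$. By \eqref{eq:rev} and Lemma \ref{lem:scales}(ii), with probability at least $b^{2m-2}/2$ there are at least $b^{2m-2}\lfloor n_k/2\rfloor/2\ge n_k^{1/2}$ such children.

Together with \eqref{eq:onegap}, this shows that a good cell by itself supplies all the cells required in $\BB(k,m-1)$ with probability at least $b^{3m}/4$. Given $\GG_l$, these events are independent for different good cells. If there are at least $b^2/\rho=b^{-3m-1}$ good cells, all of them fail with probability at most $e^{-1/(4b)}$. Hence
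\[
\P\big(\BB(j,m)\setminus\BB(k,m-1)\big)\le8n_j^{-1/4}+C\rho+e^{-1/(4b)},
\]
and it remains to take $s$ small.
\end{proof}

\begin{theorem}\label{thm:gaps}
If both \eqref{eq:BH} and \eqref{eq:T} fail, then $\RR_\zeta$ is nowhere dense almost surely.
\end{theorem}
\begin{proof}
Fix an open interval $I$ and $\varepsilon>0$. Take the scheme from Proposition \ref{prop:few}, with $j$ so large that $9\sum_{i\ge j}n_i^{-1/4}\le\varepsilon$. Extend it $m$ times by Proposition \ref{prop:remove}. We get a finite set $V\subset I$ and an index $k$ with $\P(\BB(k,0))\ge1-3\varepsilon$. On this event some point of $V$ is not hit before $\zeta$. By quasi-left-continuity, a fixed point which is not hit before $\zeta$ almost surely lies outside $\RR_\zeta$. So $\P(I\subset\RR_\zeta)\le3\varepsilon$. Now let $\varepsilon\to0$, and let $I$ run over the intervals with rational endpoints.
\end{proof}

\section{The criterion}\label{sec:criterion}
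We can now state the main result. By the Barlow--Hawkes theorem \cite{BH85,Bar88}, the local time has a jointly continuous version if and only if \eqref{eq:BH} holds with $H$ replaced by its non-decreasing rearrangement on $[0,1]$. Under \eqref{eq:S} this rearrangement is comparable to $H$.

\begin{theorem}\label{thm:main}
Let $X$ be a real L\'evy process of unbounded variation which satisfies \eqref{eq:kesten} and \eqref{eq:S}. If \eqref{eq:BH} or \eqref{eq:T} holds, then almost surely $\RR_t$ contains an interval for all $t>0$. Otherwise, almost surely $\RR_t$ is nowhere dense for all $t>0$.
\end{theorem}
\begin{proof}
Under \eqref{eq:BH} the local time at time $t>0$ is continuous and positive at $0$. So it is positive near $0$, and $\RR_t$ contains a neighbourhood of $0$. The other two cases follow from Theorems \ref{thm:cover} and \ref{thm:gaps}, by Fubini's theorem and monotonicity of $\RR_t$ in $t$.
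\end{proof}

\subsection{Processes for which the criterion is explicit}\label{subsec:class}
We no longer assume \eqref{eq:kesten} or \eqref{eq:S}. Instead, let
\begin{equation}\label{eq:cauchy}
\sigma=0,\qquad\int_{|z|<1}|z|\,\nu(dz)=\infty,\qquad\nu(\{|z|\ge x\})=O(1/x),\quad x\to0^+ .
\end{equation}
The measure $\nu$ may be purely atomic, and its tails need not have any scaling property. For $n\ge0$ put
\begin{gather*}
a_n=2^{-n}\Big(1+\int_\R(1\wedge4^nz^2)\,\nu(dz)\Big),\qquad\gamma_n=\gamma-\int_{2^{-n}\le|z|<1}z\,\nu(dz),\\
\Gamma_n=1+|\gamma_n|,\qquad F_n=\sum_{i\ge n}a_i/\Gamma_i^2 .
\end{gather*}
We also define
\[
D(x)=1+\int_{|x|\le|z|<1}|z|\,\nu(dz),\qquad0<|x|\le1 .
\]
By \eqref{eq:cauchy} the sequence $a_n$ is bounded. Directly from the definitions,
\begin{equation}\label{eq:an}
|\Gamma_{n+1}-\Gamma_n|\le4a_n,\qquad a_0+\dots+a_n\approx D(2^{-n})\to\infty .
\end{equation}

\begin{lemma}\label{lem:cauchy}
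Assume \eqref{eq:cauchy}. Then \eqref{eq:kesten} holds if and only if $F_0<\infty$. In that case \eqref{eq:S} holds, \eqref{eq:BH} fails, and
\[
H(x)\approx F_n\ge c/\Gamma_n,\qquad2^{-n-1}<x\le2^{-n}.
\]
\end{lemma}
\begin{proof}
Let $J_n=[2^n,2^{n+1}]$. The L\'evy--Khintchine formula gives
\begin{equation}\label{eq:block}
|1+\psi(\xi)+i\gamma_n\xi|\le2^{n+1}a_n,\qquad\xi\in J_n .
\end{equation}
In particular, $1+\Re\psi\le2^{n+1}a_n$ and $|1+\psi|\le C2^n\Gamma_n$ on $J_n$. Since $\int_1^2(1-\cos vw)\,dv\approx1\wedge w^2$, the mean of $1+\Re\psi$ over $J_n$ is at least $c2^na_n$. Consequently $1+\Re\psi\ge c2^na_n$ on a fixed proportion of $J_n$. If $x2^n\ge1/2$, then the proportion of $J_n$ on which $1-\cos x\xi\le\varepsilon$ is at most $C\sqrt\varepsilon$. Hence
\begin{equation}\label{eq:lowerblock}
\int_{J_n}(1-\cos x\xi)\Re\frac1{1+\psi(\xi)}\,d\xi\ge c\,\frac{a_n}{\Gamma_n^2},\qquad x\ge2^{-n-1}.
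\end{equation}
So \eqref{eq:kesten} implies that $F_0<\infty$.

Suppose now that $F_0<\infty$. By \eqref{eq:an} the sequence $\Gamma_n$ is unbounded, and $|1/\Gamma_{i+1}-1/\Gamma_i|\le Ca_i/\Gamma_i^2$. Therefore $1/\Gamma_n\le CF_n\to0$. For large $n$, \eqref{eq:block} then gives
\begin{equation}\label{eq:upperblock}
\int_{J_n}\Re\frac1{1+\psi(\xi)}\,d\xi\le C\,\frac{a_n}{\Gamma_n^2},
\end{equation}
which proves \eqref{eq:kesten}. Furthermore, $F_n-F_{n+1}=a_n/\Gamma_n^2\le CF_n^2$. It follows that $F_{n+1}/F_n\to1$ and
\begin{equation}\label{eq:lip}
0\le1/F_{n+1}-1/F_n\le C .
\end{equation}
For $2^{-n-1}<x\le2^{-n}$ we obtain from \eqref{eq:H}, \eqref{eq:lowerblock} and \eqref{eq:upperblock} that
\[
cF_n\le H(x)\le C\sum_{i\le n}4^{i-n}F_i\le CF_n .
\]
By \eqref{eq:lip} we have $F_{n'}\le2F_n$ whenever $n'\ge n-c/F_n$, and this implies \eqref{eq:S}. It also follows from \eqref{eq:lip} that $H(x)\ge c/\log(e/x)$, so \eqref{eq:BH} fails.
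\end{proof}

\begin{theorem}\label{thm:explicit}
Let $X$ be a real L\'evy process satisfying \eqref{eq:cauchy}. If
\begin{equation}\label{eq:D}
\int_{(0,1)}D^{-m}\,d\nu\wedge\int_{(-1,0)}D^{-m}\,d\nu<\infty\quad\text{for some }m\in\mathbb N,
\end{equation}
then almost surely $\RR_t$ contains an interval for all $t>0$. Otherwise, almost surely $\RR_t$ is nowhere dense for all $t>0$.
\end{theorem}
\begin{proof}
Suppose that the first integral in \eqref{eq:D} is finite, the other case being symmetric. By \eqref{eq:an} we have $D(x)\le C\log(e/x)$, so $\int_{(0,1)}z\,\nu(dz)<\infty$. Thus $\Gamma_n\approx D(2^{-n})\approx a_0+\dots+a_n$. Since the $a_i$ are bounded and not summable,
\[
F_n\approx\sum_{i\ge n}\frac{a_i}{(a_0+\dots+a_i)^2}\approx\frac1{D(2^{-n})}.
\]
By Lemma \ref{lem:cauchy}, Theorem \ref{thm:main} applies and $H\approx1/D$. So \eqref{eq:T} holds, and the range contains an interval.

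Now suppose that \eqref{eq:D} fails. If \eqref{eq:kesten} fails too, then $\RR_t$ has zero Lebesgue measure. Otherwise Lemma \ref{lem:cauchy} applies, and $H\ge c/D$ because $\Gamma_n\le CD(2^{-n})$. So both \eqref{eq:BH} and \eqref{eq:T} fail, and the claim follows from Theorem \ref{thm:main}.
\end{proof}

If $\nu(\{|z|\ge x\})\approx1/x$ near $0$, then $D(x)\approx\log(e/|x|)$. In this case \eqref{eq:D} says that $\nu([x,\infty))$ or $\nu((-\infty,-x])$ is bounded near $0$ by a power of $\log(1/x)$. For example, the Cauchy process with no positive jumps still covers an interval after an independent gamma subordinator is added. Its range becomes nowhere dense after an independent stable subordinator of any index in $(0,1)$ is added.

\begin{remark}
Theorem \ref{thm:main} also applies to processes with higher jump activity. Suppose that $\xi\Re(1/(1+\psi(\xi)))\approx f(\log\xi)$ for large $\xi$, where $f$ is integrable and $f(v')\approx f(v)$ for $v\le v'\le2v$. Splitting \eqref{eq:H} over the intervals $J_n$ gives
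\[
H(x)\approx\int_{\log(1/x)}^\infty f(v)\,dv\approx H(x^2)
\]
for small $x$. Hence \eqref{eq:S} holds for all such processes of unbounded variation.
\end{remark}

\end{document}
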